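\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
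\newcommand{\mob}{\operatorname{mob}}
\newcommand{\nug}{\nu_{\mathrm{Gauss}}}

\begin{document}

\title[Periodic geodesics in the Hecke graph]{A short proof of the Aka--Shapira theorem on periodic geodesics in the Hecke graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka and Shapira showed that individual periodic geodesics equidistribute, at a polynomial rate, along the non-degenerate branches of a Hecke graph. We give a short proof that takes place entirely in the space of planar lattices. By inclusion--exclusion, the measure on a long geodesic is an alternating sum of boundedly many Hecke translates of geodesics of bounded length, and the usual bound for Hecke operators then applies. The argument doubles the exponent in the error term, making it optimal under the Ramanujan conjecture. We also deduce that, for a quadratic irrational $\alpha$ and an integer $k\ge2$, the continued fraction of $k^j\alpha$ has period length $Ck^j+O(k^{13j/16})$ and asymptotically Gauss--Kuzmin statistics.
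\end{abstract}

\maketitle

\section{Introduction}

\subsection{Continued fractions}
An irrational number $y\in(0,1)$ has an expansion $y=[0;a_1,a_2,\dots]$, and the Gauss map $y\mapsto 1/y \bmod 1$ deletes its first digit. For a finite word $w$ of positive integers, let $I_w$ be the interval of numbers whose digits begin with $w$, and let $D(y,w)$ be the asymptotic frequency of $w$ among the digits of $y$. The ergodic theorem gives $D(y,w)=\nug(I_w)$ for almost every $y$, where
\[
d\nug=\frac{dy}{(1+y)\log 2}.
\]

\subsection{Quadratic irrationals}
If $\alpha$ is a real quadratic irrational, then $\alpha \bmod 1$ eventually lands on a cycle $P_\alpha\subset(0,1)$ of the Gauss map. The period of $\alpha$ has length $|P_\alpha|$, and $D(\alpha,w)=|P_\alpha\cap I_w|/|P_\alpha|$. Aka and Shapira \cite{AS} discovered that the typical frequencies reappear when $\alpha$ is multiplied by high powers of an integer. We obtain their result in the following form.

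\begin{notation}
Both $A\ll_P B$ and $A=O_P(B)$ mean that $|A|\le CB$ for a constant $C$ depending only on the parameters $P$.
\end{notation}

\begin{theorem}\label{thm:cf}
Let $\alpha$ be a real quadratic irrational and $k\ge2$ an integer. There is $C_{\alpha,k}>0$ such that for all $j\ge0$ and all words $w$,
\begin{align*}
|D(k^j\alpha,w)-\nug(I_w)|&\ll_{\alpha,k}k^{-3j/16},\\
|P_{k^j\alpha}|&=C_{\alpha,k}k^j+O_{\alpha,k}(k^{13j/16}).
\end{align*}
\end{theorem}

The corresponding errors in \cite{AS} are $|I_w|^{-1}k^{-j/32}$ and $k^{15j/16}$. They are derived there from the main theorem of that paper, \cite[Theorem 4.8]{AS}, which concerns periodic geodesics. Our purpose is to give a short proof of all five parts of that theorem. It is restated below, with a better exponent, as Theorem~\ref{thm:main}. No result of \cite{AS} is used.

\subsection{References to existing results}
The idea of combining the distribution relations of Heegner points with bounds for Hecke eigenvalues is not new. Jetchev and Kane \cite[\S5]{JK} use it to prove equidistribution when the field is fixed and the conductor grows, and Clozel and Ullmo \cite{CU} use Hecke operators to treat non-fundamental discriminants in Duke's theorem. Those arguments concern whole packets. The point of the present paper is that a relation of the same kind holds for a \emph{single} periodic geodesic (Proposition~\ref{prop:identity}).

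The congruence behind this relation is Lucas's law of repetition of primes \cite{L}. A related computation appears in \cite{AS}, where it measures the lengths of the geodesics but is not used in the effective proof. Passing from an $L^2$ bound to a pointwise one by smoothing is standard (see for example \cite{COU}), and our dyadic refinement of it is borrowed from the usual proof of Morrey's inequality.

For developments in other directions see \cite{A,AE,SZ}, and \cite{AG} for Hecke neighbours of measures of positive entropy.

\subsection{Structure of the paper}
After the preliminaries in \S\ref{sec:prelim}, the main theorem is stated in \S\ref{sec:graph}. In \S\ref{sec:relations} we compare our approach with earlier ones and state the key identity. The theorem is deduced from it in \S\ref{sec:proof}, and the identity is proved in \S\ref{sec:identity}. Section~\ref{sec:cf} is needed only for Theorem~\ref{thm:cf}.

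\section{Preliminaries}\label{sec:prelim}

Let $G=\PGL_2(\R)$, $\Gamma=\PGL_2(\Z)$ and $X=\Gamma\backslash G$. We regard $X$ as the space of homothety classes $[\Lambda]$ of lattices of row vectors in $\R^2$, so that $\Gamma g=[\Z^2g]$. Let $m$ be the invariant probability measure on $X$, and normalize Haar measure on $G$ so that it induces $m$. We write $\mu(f)$ for $\int f\,d\mu$.

Fix a left-invariant Riemannian metric on $G$ and give $X$ the quotient metric. Let $B_\rho\subset G$ be the ball of radius $\rho$ about the identity. Then $B_\rho^{-1}=B_\rho$, $B_\rho B_{\rho'}\subset B_{\rho+\rho'}$, and $\vol B_\rho\asymp\rho^3$ for $\rho\le2$. A $\kappa$-Lipschitz function $f$ on $X$ satisfies $|f(zb)-f(z)|\le\kappa\rho$ for $b\in B_\rho$.

The geodesic flow is the right action of the group $A$ of matrices $a(t)=\diag(e^{t/2},e^{-t/2})$. If the orbit $yA$ is periodic, $t_y$ denotes its least period and $\mu_y$ its invariant probability measure. Thus $\mu_y(f)=\frac1t\int_0^tf(ya(s))\,ds$ for any period $t>0$, least or not.

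The Hecke operator $T_N$ is defined by
\[
T_Nf([\Lambda])=\sum_{\Lambda'\subset\Lambda,\ [\Lambda:\Lambda']=N}f([\Lambda']).
\]
The sum has $\sigma(N)=\sum_{d\mid N}d$ terms, and $T_N$ commutes with right translations. As in \cite{AS}, let $\delta_0$ be such that $\frac12-\delta_0$ is the exponent towards the Ramanujan conjecture for $\mathrm{GL}_2$ over $\Q$ at the finite places. Kim and Sarnak \cite{KS} proved $\delta_0\ge\frac{25}{64}$, and conjecturally $\delta_0=\frac12$. Our only input from spectral theory is the classical form of this bound.

\begin{theorem}[\cite{COU,GM}]\label{thm:hecke}
If $f\in L^2(X,m)$ and $m(f)=0$, then for all $N\ge1$ and $\eps>0$,
\[
\|T_Nf\|_2\ll_\eps N^{1-\delta_0+\eps}\|f\|_2 .
\]
\end{theorem}

\section{The $S$-Hecke graph and the main theorem}\label{sec:graph}

Fix a finite set of primes $S$ and put $\Z_S=\prod_{p\in S}\Z_p$. An \emph{admissible radius} is a positive integer $h$ whose prime factors lie in $S$. For such $h$ we have $\Z_S/h\Z_S=\Z/h\Z$. Fix also a point $x=[\Z^2g]$ of $X$.

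\subsection{The graph and its branches}
A sublattice of $\Z^2$ is \emph{primitive} if it is not contained in $p\Z^2$ for any prime $p$. The vertices of the \emph{$S$-Hecke graph} through $x$ are the classes $[Lg]$, where $L$ is primitive and its index is an admissible radius.

\begin{definition}
A \emph{direction} is a vector $v=(v_p)\in\Z_S^2$ with $v_p\notin p\Z_p^2$ for every $p\in S$. For an admissible radius $h$ put
\[
L_h=\{w\in\Z^2:\det(v,w)\in h\Z_S\},\qquad x_h=[L_hg].
\]
The family $\cL=(x_h)_h$ is the \emph{generalized branch} in direction $v$. It is \emph{rational} if each $v_p$ is proportional to a vector in $\Q^2$.
\end{definition}

The map $w\mapsto\det(v,w)$ induces an isomorphism $\Z^2/L_h\cong\Z/h\Z$. Hence $L_h$ is primitive of index $h$, and $L_h/h\Z^2$ is the cyclic group generated by $v\bmod h$. Conversely, by the elementary divisor theorem, every primitive sublattice of index $h$ has the form $\Z v+h\Z^2$ with $v\in\Z^2$ having coprime entries. So \emph{every vertex lies on a rational branch}.

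\subsection{Periodic orbits}
From now on $xA$ is periodic. The matrix $\gamma=g\,a(t_x)g^{-1}$ then lies in $\SL_2(\Z)$. Its eigenvalues $e^{\pm t_x/2}$ are algebraic units different from $\pm1$, so they are irrational and generate a real quadratic field $\mathbb F_x$. Every vertex $[Lg]$ has a periodic orbit, since some power of $\gamma$ fixes $L$.

\begin{definition}
The branch in direction $v$ is \emph{degenerate} if, for some $p\in S$, the vector $v_p$ is an eigenvector of $\gamma$. The point $x$ is \emph{split} if a degenerate branch exists, that is, if some $p\in S$ splits in $\mathbb F_x$.
\end{definition}

\begin{remark}
These are the notions of \cite[\S4]{AS}, where a branch is indexed by $\omega\in\prod_{p\in S}\PGL_2(\Z_p)$. The dictionary is $v_p=(0,1)\omega_p^{-1}$. Indeed, the vertex at radius $h$ in \cite{AS} corresponds to the sublattice of $\Z^2$ of index $h$ with completions $\Z_p^2\diag(h,1)\omega_p^{-1}=\Z_pv_p+h\Z_p^2$, and this is $L_h$. Also, $\omega_p^{-1}\gamma^j\omega_p$ is upper triangular exactly when $v_p$ is an eigenvector of $\gamma^j$, and all non-zero powers of $\gamma$ have the same eigenvectors.
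\end{remark}

\begin{theorem}\label{thm:main}
Suppose that $xA$ is periodic.
\begin{enumerate}
\item Let $\cL=(x_h)$ be a non-degenerate branch. For every admissible radius $h$, every $\kappa$-Lipschitz $f\in L^2(X,m)$ and every $\eps>0$,
\begin{equation}\label{eq:main}
|\mu_{x_h}(f)-m(f)|\ll_{x,S,\cL,\eps}\max\{\|f\|_2,\kappa\}\,h^{-\delta_0+\eps}.
\end{equation}
\item When $x$ is not split, one constant in \eqref{eq:main} serves for all branches.
\item On every degenerate branch there are radii $h_i\to\infty$ for which the periods $t_{x_{h_i}}$ stay bounded and $\mu_{x_{h_i}}\not\to m$.
\item No rational branch is degenerate, so \eqref{eq:main} holds on each of them.
\item When $x$ is split, no single constant serves for all rational branches, even if $-\delta_0+\eps$ is replaced by any other negative exponent.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 4.8]{AS}, except that the exponent there is $-\delta_0/2+\eps$.

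\section{Relations to other arguments}\label{sec:relations}

\subsection{Two earlier arguments}
The effective proof in \cite{AS} lifts the orbit $xA$ to an $S$-arithmetic homogeneous space. It thickens the closure of the lift to a tube with real and $p$-adic directions, controls the volume and the stabilizer of the tube as the branch varies, and applies decay of matrix coefficients at several places at once.

Aka and Shapira also give a softer argument. On a non-degenerate branch, $x_hA$ makes up a positive proportion of all the orbits through vertices of radius $h$, and together these orbits equidistribute by a theorem of Benoist and Oh \cite{BO}. Ergodicity of $m$ then forces $\mu_{x_h}\to m$, but gives no rate.

We replace the positive proportion by an exact count. The orbit $x_hA$ passes through \emph{all} the vertices of radius $h$ that descend from a certain vertex $x_c$, and on a non-degenerate branch $c$ is bounded. A sum over all descendants is a combination of Hecke operators.

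\subsection{A single orbit as a Hecke average}
Put $M=\prod_{p\in S}p^2$. Fix $r\ge1$ with $\gamma^r\equiv I\pmod M$, and set
\[
u=\gamma^r,\qquad \tau=rt_x,\qquad Q(v)=\det(v,vu)\in M\Z_S .
\]
Thus $ug=g\,a(\tau)$, and $\tau$ depends only on $x$ and $S$. The $p$-component $Q(v_p)$ vanishes exactly when $v_p$ is an eigenvector of $\gamma$.

Given a direction $v$ and an admissible radius $h$, write
\begin{equation}\label{eq:cn}
h=cn,\quad\text{where $c$ is the largest divisor of $h$ with $Q(v)\in c\Z_S$.}
\end{equation}
Since $Q(v)\in M\Z_S$, every squarefree divisor of $n$ divides $c$. We write $\mob$ for the M\"obius function. Sums weighted by $\mob(d)$ run over squarefree $d$ only.

\begin{proposition}\label{prop:identity}
For every direction $v$ and admissible radius $h$:
\begin{enumerate}
\item For $j\ge1$, we have $L_hu^j=L_h$ if and only if $n\mid j$. In particular $n\tau$ is a period of $x_h$, and $\tau$ is a period of $x_{c'}$ for every $c'\mid c$.
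\item For every continuous function $f$ on $X$,
\begin{equation}\label{eq:identity}
\mu_{x_h}(f)=\frac1n\sum_{d\mid n}\mob(d)\,\mu_{x_{c/d}}(T_{n/d}f).
\end{equation}
\end{enumerate}
\end{proposition}

The proof is elementary and is given in \S\ref{sec:identity}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Hecke translates of short orbits}
All the points $x_{c/d}$ in \eqref{eq:identity} lie in the closed $A$-invariant set
\[
X_\tau=\{y\in X:ya(\tau)=y\}.
\]
This set is compact. Indeed, let $\Lambda=\Lambda a(\tau)$ have covolume one and let $0\ne w=(w_1,w_2)\in\Lambda$. Then $w_1w_2\ne0$, as otherwise the vectors $wa(\tau)^j$, $j\in\Z$, would accumulate at $0$. Therefore $2\sinh(\tau/2)|w_1w_2|=|\det(w,wa(\tau))|\ge1$. This bounds $\|w\|$ from below, and Mahler's criterion applies.

\begin{lemma}\label{lem:short}
Let $y\in X_\tau$, and let $f\in L^2(X,m)$ be $\kappa$-Lipschitz with $m(f)=0$. For all $N\ge1$ and $\eps>0$,
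\[
|\mu_y(T_Nf)|\ll_{\tau,\eps}\max\{\|f\|_2,\kappa\}\,N^{1-\delta_0+\eps}.
\]
\end{lemma}

\begin{proof}
For $0<\rho\le1$ and a continuous $F\in L^2(X,m)$, put
\[
\cM_\rho(F)=\frac1{\tau\vol B_\rho}\int_0^\tau\!\!\int_{B_\rho}F(ya(t)b)\,db\,dt .
\]

\emph{Step 1: one scale.} We claim that
\begin{equation}\label{eq:scale}
\cM_\rho(|F|)\ll_\tau\rho^{-1}\|F\|_2 .
\end{equation}
Write $y=\Gamma g_0$, with $g_0$ in a compact set depending only on $\tau$. In the double integral of $|F|^2$, substitute $b'=a(t)b$. If $b'\in a(t)B_\rho\cap a(t')B_\rho$, then $a(t-t')\in B_{2\rho}$, so $|t-t'|\ll\rho$. Each $b'$ is therefore counted with weight $O(\rho)$. Moreover $g_0b'$ stays in a compact set depending only on $\tau$, on which $G\to X$ has fibres of bounded size. Hence $\cM_\rho(|F|^2)\ll_\tau\rho^{-3}\cdot\rho\,\|F\|_2^2$, and Cauchy--Schwarz gives \eqref{eq:scale}.

Now take $F=T_Nf$. Since $T_N$ commutes with right translations,
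\begin{equation}\label{eq:lip}
|\mu_y(F)-\cM_\rho(F)|\le\sigma(N)\kappa\rho .
\end{equation}
With $\rho=N^{-\delta_0/2}$, the bounds \eqref{eq:scale}, \eqref{eq:lip} and Theorem~\ref{thm:hecke} already prove the lemma with $\delta_0/2$ in place of $\delta_0$. That suffices for the theorem as stated in \cite{AS}. The next step only serves to double the exponent.

\emph{Step 2: all scales.} Let $\lambda=N^{1-\delta_0+\eps/2}$. For $q\in B_{2\rho}$ put $f_q(z)=f(zq)-f(z)$. This function has mean zero and $|f_q|\le2\kappa\rho$, so Theorem~\ref{thm:hecke} and \eqref{eq:scale} give
\[
\cM_\rho(|T_Nf_q|)\ll_{\tau,\eps}\rho^{-1}\cdot\lambda\kappa\rho=\lambda\kappa .
\]
The difference $\cM_{\rho/2}(F)-\cM_\rho(F)$ is the average of $F(zb')-F(zb)$ over $z\in yA$, $b\in B_\rho$ and $b'\in B_{\rho/2}$. Writing $b'=bq$, we have $q\in B_{2\rho}$ and $F(zb')-F(zb)=T_Nf_q(zb)$. Hence
\[
|\cM_{\rho/2}(F)-\cM_\rho(F)|\le\frac1{\vol B_{\rho/2}}\int_{B_{2\rho}}\cM_\rho(|T_Nf_q|)\,dq\ll_{\tau,\eps}\lambda\kappa .
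\]
Telescope from $\rho=1$ to $\rho=2^{-\ell}$, where $\ell=\lceil\log_2\sigma(N)\rceil\ll\log 2N$. Using \eqref{eq:scale} at the first scale and \eqref{eq:lip} at the last, we get $|\mu_y(F)|\ll_{\tau,\eps}\lambda\|f\|_2+\ell\lambda\kappa+\kappa$, which proves the lemma.
\end{proof}

\subsection{Concluding the proof}
We may assume $\eps<\delta_0$. Subtracting $m(f)$ from $f$ increases neither $\|f\|_2$ nor $\kappa$. The sum in \eqref{eq:identity} has at most $2^{|S|}$ terms, and Lemma~\ref{lem:short} applies to each of them. So on \emph{every} branch
\begin{equation}\label{eq:uniform}
|\mu_{x_h}(f)-m(f)|\ll_{x,S,\eps}\max\{\|f\|_2,\kappa\}\,(h/c)^{-\delta_0+\eps}.
\end{equation}
It remains to read off the five assertions.

(1) On a non-degenerate branch no $Q(v_p)$ vanishes. Hence $c\le\prod_{p\in S}|Q(v_p)|_p^{-1}$ for all $h$, and \eqref{eq:uniform} gives \eqref{eq:main}.

(2) If $x$ is not split, the continuous function $|Q|_p$ has no zero on the compact set $\Z_p^2\smallsetminus p\Z_p^2$. So the bound on $c$ is uniform in $v$.

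(3) Suppose $Q(v_p)=0$, and take $h_i=p^i$. Then $n=1$, so $x_{h_i}\in X_\tau$ and $t_{x_{h_i}}\le\tau$. The $1$-Lipschitz function $f_0=\min\{1,\dist(\cdot,X_\tau)\}$ has $\mu_{x_{h_i}}(f_0)=0$ for all $i$. On the other hand $m(f_0)>0$, because $X_\tau$ is compact and $X$ is not.

(4) A rational eigenvector of $\gamma$ would have a rational eigenvalue.

(5) If $x$ is split, a degenerate branch exists. Each vertex $x_{h_i}$ found in (3) also lies, at the same radius $p^i$, on some rational branch. The error for $f_0$ at these vertices is the positive constant $m(f_0)$. \qed

\begin{remark}
Since $t_{x_h}\le\tau h/c$, the estimate \eqref{eq:uniform} shows that every vertex $y$ of the graph, whether or not $x$ is split, satisfies
\[
|\mu_y(f)-m(f)|\ll_{x,S,\eps}\max\{\|f\|_2,\kappa\}\,t_y^{-\delta_0+\eps}.
\]
\end{remark}

\begin{remark}
If $\delta_0=\frac12$, the exponent in \eqref{eq:main} is optimal up to $\eps$. The orbit $x_hA$ has length $O_{x,S}(h)$, so for $\rho\le1$ its $\rho$-neighbourhood has measure $O_{x,S}(h\rho^2)$. Thus $f=\min\{1,\dist(\cdot,x_hA)\}$ has $\mu_{x_h}(f)=0$ and $m(f)\gg_{x,S}h^{-1/2}$.
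\end{remark}

\section{Proof of Proposition~\ref{prop:identity}}\label{sec:identity}

(1) The group $L_h/h\Z^2$ is generated by $v\bmod h$, and $L_hu^j$ has the same index as $L_h$. So $L_hu^j=L_h$ if and only if $\det(v,vu^j)\in h\Z_S$.

Write $u=I+MC$ with $C$ an integer matrix. By Cayley--Hamilton, $C^i\in s_iC+\Z I$ for some integers $s_i$, with $s_1=1$. As $Q(v)=M\det(v,vC)$, the binomial theorem gives
\[
\det(v,vu^j)=Q(v)\sum_{i=1}^j\binom jiM^{i-1}s_i
=j\,Q(v)\sum_{i=1}^j\binom{j-1}{i-1}\frac{M^{i-1}}{i}\,s_i .
\]
The last sum is a unit of $\Z_S$. Its first term is $1$, and for $i\ge2$ and $p\in S$ we have $\ord_p(i)<2(i-1)=\ord_p(M^{i-1})$. Hence $L_hu^j=L_h$ if and only if $jQ(v)\in h\Z_S$, which by \eqref{eq:cn} means $n\mid j$.

If $h$ is replaced by a divisor $c'$ of $c$, then $n$ becomes $1$, so $L_{c'}u=L_{c'}$. The statements about periods follow from $ug=g\,a(\tau)$.

\smallskip
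(2) Let $\cD$ be the set of sublattices of $L_c$ of index $n$ that are primitive in $\Z^2$. We sum over $\cD$ by inclusion--exclusion.

Let $L\subset L_c$ have index $n$. If $L\subset p\Z^2$ for a prime $p$, then $nL_c\subset p\Z^2$, and so $p\mid n$ because $L_c$ is primitive. A squarefree divisor $d$ of $n$ divides $c$, and the definition of $L_c$ gives
\[
L_c\cap d\Z^2=dL_{c/d}.
\]
This lattice has index $d$ in $L_c$. Therefore the lattices $L$ contained in $d\Z^2$ are precisely the $dL'$ with $L'\subset L_{c/d}$ of index $n/d$. Since $dL'$ and $L'$ are homothetic, we obtain for every $b\in G$
\begin{equation}\label{eq:sieve}
\sum_{L\in\cD}f([Lb])=\sum_{d\mid n}\mob(d)\,T_{n/d}f([L_{c/d}\,b]).
\end{equation}

Taking $f=1$ gives $|\cD|=\sum_{d\mid n}\mob(d)\sigma(n/d)=n$. By (1), the $n$ lattices $L_hu^j$ with $0\le j<n$ are distinct. They belong to $\cD$, since $L_h\in\cD$ and $u$ preserves both $\Z^2$ and $L_c$. \emph{So they exhaust $\cD$.} With $b=g\,a(t)$, equation \eqref{eq:sieve} now reads
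\[
\sum_{j=0}^{n-1}f\big(x_ha(j\tau+t)\big)=\sum_{d\mid n}\mob(d)\,T_{n/d}f\big(x_{c/d}\,a(t)\big).
\]
Integrating over $0\le t\le\tau$ and dividing by $n\tau$ gives \eqref{eq:identity}. \qed

\section{Applications to continued fractions}\label{sec:cf}

We now prove Theorem~\ref{thm:cf}. The link with the geodesic flow goes back to Artin (see \cite[\S9.6]{EW}). We use it by unfolding a bounded box in $G$, which avoids any analysis in the cusp.

A prime $'$ denotes Galois conjugation, and $\Gamma$ acts on irrational numbers by M\"obius transformations. We need three classical facts about a real quadratic irrational $\beta$; see \cite{RS} for the first two and \cite[Ch.~2, \S7]{BS} for the third.
\begin{itemize}
\item (Serret) The orbit $\Gamma\beta$ consists of the numbers whose expansion has a tail in common with that of $\beta$.
\item (Galois) If $0<\beta<1$, the digits of $\beta$ are purely periodic if and only if $\beta'<-1$.
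\item The ring of multipliers of $\Z\beta+\Z$ is $\Z+\Z e_\beta\beta$, where $e_\beta>0$ is the leading coefficient of the primitive integral minimal polynomial of $\beta$.
\end{itemize}
The first two give
\begin{equation}\label{eq:reduced}
P_\beta=\{y\in\Gamma\beta:0<y<1,\ y'<-1\}.
\end{equation}

\subsection{The orbit attached to $k^j\alpha$}
Put $g_\beta=\left(\begin{smallmatrix}\beta&\beta'\\1&1\end{smallmatrix}\right)$, and take $g=g_\alpha$. The point $x=\Gamma g$ is periodic, because $\Z\alpha+\Z$ is preserved by a totally positive unit other than $1$. Let $S$ be the set of primes dividing $k$, and use the rational direction $v=(0,1)$. Then $L_h=h\Z\times\Z$ and $x_h=\Gamma g_{h\alpha}$. We let $h$ run through the powers of $k$. Since $Q(v)$ is a non-zero integer, the number $c$ in \eqref{eq:cn} is eventually constant.

The equation $ug=g\,a(\tau)$ shows that $\eta=e^{\tau/2}$ is a unit of $\Q(\alpha)$ with $\eta'=\eta^{-1}$, and that $u$ acts on $\Z\alpha+\Z$ as multiplication by $\eta$. Let $U_h$ be the group of units preserving $\Z h\alpha+\Z$, taken modulo $\pm1$. It is identified with the stabilizer of $h\alpha$ in $\Gamma$ by sending a matrix to its eigenvalue on the column $(h\alpha,1)^{\mathrm t}$. Proposition~\ref{prop:identity}(1) says that $U_h\cap\langle\eta\rangle=\langle\eta^n\rangle$. Hence
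\[
J_h:=[U_h:\langle\eta^n\rangle]=[U_h\langle\eta\rangle:\langle\eta\rangle],
\]
and this index is finite by Dirichlet's unit theorem.

If $e_\alpha Y^2+e_1Y+e_0$ is the primitive minimal polynomial of $\alpha$, then $e_{h\alpha}=e_\alpha/\gcd(e_\alpha,e_1h,e_0h^2)$, which is eventually constant. From then on the rings $\Z+\Z e_{h\alpha}h\alpha$ decrease, and so do their unit groups $U_h$. Thus $J_h$ is eventually non-increasing, hence eventually constant.

\subsection{Counting points of the period}
For an interval $I\subset[0,1]$ let
\[
\cB_I=\left\{\begin{pmatrix}y&1\\1&-z\end{pmatrix}\begin{pmatrix}s&0\\0&1\end{pmatrix}:
y\in I,\ 0<z<1,\ 0\le\log|s|\le1\right\}\subset G,
\]
and define $\Phi_I(\Gamma b)=\sum_{\theta\in\Gamma}\chi_{\cB_I}(\theta b)$. The displayed matrix sends $\infty$ to $y$ and $0$ to $-1/z$. In these coordinates Haar measure is a constant multiple of $(1+yz)^{-2}\,dy\,dz\,ds/|s|$. Since $\int_0^1(1+yz)^{-2}dz=(1+y)^{-1}$, we have
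\[
m(\Phi_I)=\vol\cB_I=c_0\,\nug(I)
\]
for an absolute constant $c_0>0$.

Let $\beta=h\alpha$, and let $\theta_0\in\Gamma$ correspond to $\eta^n\in U_h$, so that $\theta_0g_\beta=g_\beta a(n\tau)$. Unfolding gives
\[
n\tau\,\mu_{x_h}(\Phi_I)=\sum_{\theta\in\Gamma/\langle\theta_0\rangle}\int_\R\chi_{\cB_I}(\theta g_\beta a(t))\,dt .
\]
The matrix $\theta g_\beta$ sends $\infty$ to $\theta\beta$ and $0$ to $(\theta\beta)'$, and $a(t)$ shifts $\log|s|$ by $t$. So the integral is $1$ if $\theta\beta\in I$ and $(\theta\beta)'<-1$, and is $0$ otherwise. Each point of $\Gamma\beta$ comes from $J_h$ cosets. By \eqref{eq:reduced},
\begin{equation}\label{eq:count}
|P_{h\alpha}\cap I|=\frac{\tau h}{cJ_h}\,\mu_{x_h}(\Phi_I).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:cf}}
For $0<\rho\le1$ consider the $\rho^{-1}$-Lipschitz functions on $G$
\[
\phi^-=\min\{1,\rho^{-1}\dist(\cdot,G\smallsetminus\cB_I)\},\qquad
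\phi^+=\max\{0,1-\rho^{-1}\dist(\cdot,\cB_I)\}.
\]
They satisfy $\phi^-\le\chi_{\cB_I}\le\phi^+$. The set $\cB_I$ consists of two coordinate boxes inside a fixed compact part of the chart. So, uniformly in $I$, the functions $\phi^\pm$ are supported in a fixed compact set and $\int_G(\phi^+-\phi^-)\ll\rho$.

Summing $\phi^\pm$ over $\Gamma$ gives functions on $X$ that enclose $\Phi_I$, are $O(1)$ in size, and are $O(\rho^{-1})$-Lipschitz. Applying Theorem~\ref{thm:main} to them yields
\[
\mu_{x_h}(\Phi_I)=c_0\,\nug(I)+O_{\alpha,k,\eps}\big(\rho+\rho^{-1}h^{-\delta_0+\eps}\big).
\]
Choose $\rho=h^{-\delta_0/2}$ and note that $\delta_0/2\ge\frac{25}{128}>\frac3{16}$. Let $C_{\alpha,k}$ be the eventual value of $c_0\tau/(cJ_h)$. Then \eqref{eq:count} gives
\[
|P_{h\alpha}\cap I|=C_{\alpha,k}\,\nug(I)\,h+O_{\alpha,k}(h^{13/16})\qquad(h=k^j),
\]
uniformly in $I$, the finitely many initial values of $j$ being absorbed in the error. The case $I=[0,1]$ is the formula for the period length. Dividing the case $I=I_w$ by it gives the estimate for $D(k^j\alpha,w)$. \qed

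\begin{thebibliography}{COU}

\bibitem[A]{A} M. Aka, \emph{Continued fractions of arithmetic sequences of quadratics}, Expo. Math. \textbf{38} (2020), 397--406.

\bibitem[AE]{AE} M. Aka and M. Einsiedler, \emph{Duke's theorem for subcollections}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 335--342.

\bibitem[AG]{AG} M. Aka and S. Gonen Cohen, \emph{Equidistribution of Hecke neighbours and continued fraction patterns}, arXiv:2611.15558.

\bibitem[AS]{AS} M. Aka and U. Shapira, \emph{On the evolution of continued fractions in a fixed quadratic field}, J. Anal. Math. \textbf{134} (2018), 335--397; arXiv:1201.1280. Numbering refers to the journal version.

\bibitem[BO]{BO} Y. Benoist and H. Oh, \emph{Equidistribution of rational matrices in their conjugacy classes}, Geom. Funct. Anal. \textbf{17} (2007), 1--32.

\bibitem[BS]{BS} Z. I. Borevich and I. R. Shafarevich, \emph{Number Theory}, Academic Press, 1966.

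\bibitem[COU]{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem[CU]{CU} L. Clozel and E. Ullmo, \emph{\'Equidistribution des points de Hecke}, in: Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004, 193--254.

\bibitem[EW]{EW} M. Einsiedler and T. Ward, \emph{Ergodic Theory with a View Towards Number Theory}, Grad. Texts in Math. 259, Springer, 2011.

\bibitem[GM]{GM} D. Goldstein and A. Mayer, \emph{On the equidistribution of Hecke points}, Forum Math. \textbf{15} (2003), 165--189.

\bibitem[JK]{JK} D. Jetchev and B. Kane, \emph{Equidistribution of Heegner points and ternary quadratic forms}, Math. Ann. \textbf{350} (2011), 501--532; arXiv:0908.3905.

\bibitem[KS]{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

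\bibitem[L]{L} \'E. Lucas, \emph{Th\'eorie des fonctions num\'eriques simplement p\'eriodiques}, Amer. J. Math. \textbf{1} (1878), 184--240, 289--321.

\bibitem[RS]{RS} A. M. Rockett and P. Sz\"usz, \emph{Continued Fractions}, World Scientific, 1992.

\bibitem[SZ]{SZ} U. Shapira and C. Zheng, \emph{Translates of $S$-arithmetic orbits and applications}, arXiv:2107.05017.

\end{thebibliography}

\end{document}
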